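\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\MV}{{\rm V}_n}
\newcommand{\im}{\operatorname{Im}}
\begin{document}
\title[Average number of zeros and pencils]{Average number of zeros, pencils of functions and mixed symplectic volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be an $n$-dimensional manifold with $n$ finite-dimensional Euclidean spaces of smooth functions. Akhiezer and Kazarnovskii proved that the average number of isolated common zeros of $n$ functions, one from each space, is $n!/(2\pi)^n$ times the mixed symplectic volume of the associated Finsler ellipsoids. We give a short proof of this theorem. When the spaces are two-dimensional, the ellipsoids are segments and the theorem is the change of variables formula for a map from $X$ to a torus. The general case follows by averaging over two-dimensional subspaces. No Crofton, Kac--Rice or coarea formula is used.
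\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a smooth manifold of dimension $n\ge1$ with countable base. Fix finite-dimensional Euclidean spaces $V_1,\ldots,V_n\subset C^\infty(X,\R)$ such that
\begin{equation}\label{value}
\text{for each $k$, the functions from $V_k$ have no common zero in $X$.}
\end{equation}
Each $V_k$ determines a family $\cE_k$ of ellipsoids in the cotangent spaces of $X$. Akhiezer and Kazarnovskii \cite{AK} expressed the average number of isolated solutions of $f_1=\ldots=f_n=0$, $f_k\in V_k$, as a mixed volume of these families. Their result is Theorem \ref{main} below, and the purpose of this note is to give it an elementary proof.

The theorem is transparent if every $V_k$ is a pencil, i.e., has an orthonormal basis of two functions $u_k,f_k$. Let $\alpha_k$ be the argument of $u_k+if_k$ modulo $\pi$. A unit vector $f_k\cos t_k-u_k\sin t_k$ of $V_k$ vanishes exactly where $\alpha_k=t_k$. Thus the solution sets of our systems are the fibers of the map
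$$(\alpha_1,\ldots,\alpha_n):X\to(\R/\pi\mathbb Z)^n.$$
By change of variables, their average cardinality is $\pi^{-n}\int_X|d\alpha_1\wedge\ldots\wedge d\alpha_n|$. The ellipsoids are here the segments $[-d\alpha_k,d\alpha_k]$, whose mixed volume is $2^n/n!$ times the same integrand.

We deduce the general case from this one by choosing a random pencil in each $V_k$. A random member of a random pencil is a random member of $V_k$, so the numbers of zeros average correctly. The Minkowski average of the segments is the ellipsoid, so the mixed volumes average correctly as well.

The proof in \cite{AK} constructs a ring of normal densities, computes products in it by inverting the cosine transform, and establishes a Crofton formula for a product of spheres. The shortest earlier route known to us is due to Kabluchko and Zaporozhets \cite{KZ}, who had treated non-degenerate Gaussian fields on $\R^n$. They combine the Kac--Rice formula with a formula for Gaussian determinants, proved by induction from a Kubota-type identity. Mathis and Stecconi \cite{MS} extended the Kac--Rice approach to a large class of random fields on manifolds.

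The analytic difficulty of that route is contained in the Kac--Rice formula. Change of variables counts solutions only after integration over all levels $f=y$, whereas the problem concerns the single level $y=0$. One isolates this level by a limiting argument, see \cite{AW}, or by a coarea or kinematic formula, see e.g. \cite[Section 2]{ETT}. This step disappears when the values of functions are replaced by arguments: all levels are then equivalent under a measure-preserving torus action. What remains to be used is parametric transversality, change of variables, Tonelli's theorem and the linearity of mixed volume in a support function.

Several ingredients are known. The final step of our proof is the standard argument expressing mixed volumes of zonoids by determinants, see \cite{We}, \cite{Vi}, \cite[Section 5.3]{Sch}. The derivative of the argument of a complex Gaussian function, which appears in Proposition \ref{segments}, was studied by Rice \cite{Ri}. The formula for pencils occurs in \cite[Section 2]{ETT} as a corollary of the Kac--Rice formula. Bayraktar and Ki\c{s}isel \cite{BK} use arguments modulo $\pi$ and torus symmetry in the opposite direction, passing from a known average number of real zeros to the multivolume of random amoebas. The contribution of this note is the reduction of the general theorem to pencils.

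In Section \ref{results} we state the theorem and the two propositions from which it follows. All proofs are in Section \ref{proofs}.

\section{Main results}\label{results}

\subsection{Average number of zeros}
Put $W=V_1\times\ldots\times V_n$. For $f=(f_1,\ldots,f_n)\in W$ let $N(f)\in\{0,1,\ldots,\infty\}$ be the number of isolated common zeros of $f_1,\ldots,f_n$. The mean value of $N$ over the product of the unit spheres of the spaces $V_k$ is denoted by ${\mathfrak M}_X(V_1,\ldots,V_n)$.

Let $\varphi_k(x)\in V_k^*$ be evaluation at $x$. It is non-zero by (\ref{value}), so $\theta_k=\varphi_k/|\varphi_k|$ is a smooth map from $X$ to the unit sphere of $V_k^*$. Put
$$g_k(\xi)=|d\theta_k(\xi)|^2,\qquad \xi\in T_xX.$$
The support function of a compact convex set $A\subset T_x^*X$ is $h_A(\xi)=\max_{\eta\in A}\eta(\xi)$. Let $\cE_k(x)\subset T_x^*X$ be the ellipsoid, possibly degenerate, with support function $\sqrt{g_k}$. The family $\cE_k=\{\cE_k(x)\}$ is the Finsler ellipsoid of $V_k$.

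The mixed volume $\MV(A_1,\ldots,A_n)$ of compact convex sets in $\R^n$ is $1/n!$ times the coefficient of $\lambda_1\cdots\lambda_n$ in the volume of $\sum\lambda_kA_k$, $\lambda_k\ge0$. The mixed symplectic volume $\MV^F(\cE_1,\ldots,\cE_n)$ is obtained in the same way from the symplectic volume of $\bigcup_x\sum_k\lambda_k\cE_k(x)\subset T^*X$. In canonical coordinates $(x,p)$ the symplectic measure is $dx\,dp$. Hence
\begin{equation}\label{mixed}
\MV^F(\cE_1,\ldots,\cE_n)=\int_X\MV(\cE_1(x),\ldots,\cE_n(x))\,dx,
\end{equation}
where the integrand, computed in any chart, is a well-defined density on $X$. For non-compact $X$ the volumes may be infinite, and then (\ref{mixed}) serves as the definition.

\begin{theorem}[{\cite[Theorem 1]{AK}}]\label{main}
Under assumption {\rm(\ref{value})}, the function $N$ is Lebesgue measurable on the product of the unit spheres, and the equality
$${\mathfrak M}_X(V_1,\ldots,V_n)=\frac{n!}{(2\pi)^n}\,\MV^F(\cE_1,\ldots,\cE_n)$$
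holds in $[0,\infty]$.
\end{theorem}
\noindent
We prove this in \ref{end}. No compactness or orientability of $X$ is assumed, and the forms $g_k$ may have any rank at any point.

\subsection{Random pencils}
Give $W$ and $W\oplus iW$ their standard Gaussian measures, and write $\EE$ for the mean value. A point of $W\oplus iW$ is a system of complex functions
$$F=(F_1,\ldots,F_n),\qquad F_k=u_k+if_k,\quad u_k,f_k\in V_k.$$
Let $X_F\subset X$ be the open set where none of the $F_k$ vanishes. By (\ref{value}), a given point of $X$ belongs to $X_F$ for almost all $F$. Put $\alpha_k=\arg F_k \bmod \pi$ and consider the smooth map
$$\alpha_F=(\alpha_1,\ldots,\alpha_n):X_F\to\mathbb T=(\R/\pi\mathbb Z)^n.$$
We have
\begin{equation}\label{dalpha}
d\alpha_k=\im\frac{dF_k}{F_k}=\frac{u_k\,df_k-f_k\,du_k}{u_k^2+f_k^2}.
\end{equation}

\begin{proposition}\label{count}
The function $N$ is Lebesgue measurable on the product of the unit spheres, and
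$${\mathfrak M}_X(V_1,\ldots,V_n)=\frac1{\pi^n}\,\EE\int_{X_F}|d\alpha_1\wedge\ldots\wedge d\alpha_n|.$$
\end{proposition}

\begin{proposition}\label{segments}
For all $x\in X$ and $\xi\in T_xX$ one has
$$\EE\,|d\alpha_k(\xi)|=\sqrt{g_k(\xi)}.$$
\end{proposition}
\noindent
The second proposition says that $\cE_k(x)$ is the Minkowski average of the segments $[-d\alpha_k,d\alpha_k]$. The proofs are given in \ref{counting} and \ref{averaging}.

\section{Proofs}\label{proofs}

\subsection{Counting zeros by arguments}\label{counting}
Let $\nu(F)$ be the number of regular points of $\alpha_F$ in the fiber $\alpha_F^{-1}(0)$. By the implicit function theorem, each such point persists under a small perturbation of $F$. Therefore the sets $\{\nu\ge m\}$ are open and $\nu$ is a Borel function. We compute $\EE\,\nu$ in two ways.

The first computation uses the parametric transversality theorem \cite[Theorem 6.35]{Lee} in the following form: if $\Phi:X\times W\to\R^n$ is a smooth submersion, then $0$ is a regular value of $\Phi(\cdot,f)$ for almost all $f\in W$.

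\begin{lemma}\label{nu}
The function $N$ is Lebesgue measurable on the product of the unit spheres, and $\EE\,\nu={\mathfrak M}_X(V_1,\ldots,V_n)$.
\end{lemma}

\begin{proof}
By (\ref{value}), the map $\Phi(x,f)=(f_1(x),\ldots,f_n(x))$ is a submersion. So, for almost all $f$, the differentials $df_k$ are linearly independent at every point of the set $Z$ of common zeros. Fix such an $f$. Then $Z$ is discrete, hence at most countable, and has $N(f)$ points.

Again by (\ref{value}), the systems $u\in W$ for which some $u_k$ vanishes somewhere on $Z$ form an at most countable union of hyperplanes. Take any other $u$ and let $F=u+if$. Then $\alpha_F^{-1}(0)=Z$. All points of this fiber are regular, since $d\alpha_k=df_k/u_k$ on $Z$ by (\ref{dalpha}). Thus $\nu(u+if)=N(f)$ for almost all $u$.

Integrating over $u$ and then over $f$, we see from Tonelli's theorem that $N$ is Lebesgue measurable on $W$ and $\EE\,\nu=\EE\,N$. Since $N$ is unchanged when the $f_k$ are multiplied by positive numbers, polar coordinates in each $V_k$ give both assertions.
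\end{proof}

\begin{proof}[Proof of Proposition \ref{count}]
For $t\in[0,\pi)^n$ put
$$F^t=(e^{-it_1}F_1,\ldots,e^{-it_n}F_n).$$
Then $\alpha_{F^t}=\alpha_F-t$, so $\nu(F^t)$ is the number of regular points of $\alpha_F$ over $t\in\mathbb T$. Consequently,
\begin{equation}\label{change}
\int_{[0,\pi)^n}\nu(F^t)\,dt=\int_{X_F}|d\alpha_1\wedge\ldots\wedge d\alpha_n|.
\end{equation}
Indeed, the density on the right vanishes at critical points. The set of regular points is a countable disjoint union of Borel pieces, each contained in an open set which $\alpha_F$ maps diffeomorphically onto its image. Changing variables on each piece and summing gives (\ref{change}).

The transformation $F\mapsto F^t$ is orthogonal and so preserves the Gaussian measure. Hence the mean value of the left hand side of (\ref{change}) is $\pi^n\,\EE\,\nu$, and Lemma \ref{nu} applies.
\end{proof}

\subsection{Ellipsoids as averages of segments}\label{averaging}
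\begin{proof}[Proof of Proposition \ref{segments}]
Extend the functionals on $V_k$ to $V_k\oplus iV_k$ by complex linearity. The function $F_k$ differs from $x\mapsto\theta_k(x)(F_k)$ by the positive factor $|\varphi_k|$, so the two have the same argument. Therefore
$$d\alpha_k(\xi)=\im\frac{d\theta_k(\xi)(F_k)}{\theta_k(x)(F_k)}.$$
If $g_k(\xi)=0$, this vanishes and we are done. Otherwise, since $|\theta_k|=1$, we have $d\theta_k(\xi)=\sqrt{g_k(\xi)}\,\ell$ with a unit vector $\ell\in V_k^*$ orthogonal to $\theta_k(x)$. Thus
$$d\alpha_k(\xi)=\sqrt{g_k(\xi)}\,\im\frac wz,\qquad z=\theta_k(x)(F_k),\quad w=\ell(F_k),$$
where the real and imaginary parts of $z$ and $w$ are four independent standard normal variables. For fixed $z\ne0$, the variable $\im(w/z)$ is centered normal with standard deviation $1/|z|$. Since $|z|$ has density $re^{-r^2/2}$, we get
\[
\EE\,\Bigl|\im\frac wz\Bigr|=\sqrt{\frac2\pi}\;\EE\,\frac1{|z|}
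=\sqrt{\frac2\pi}\int_0^\infty e^{-r^2/2}\,dr=1.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{end}
We need one classical fact about mixed volumes \cite[Theorem 5.1.7]{Sch}. The function $\MV$ is symmetric, and for any non-empty compact convex sets $A_2,\ldots,A_n\subset\R^n$ there is a finite non-negative Borel measure $\mu$ on $S^{n-1}$ such that
\begin{equation}\label{linear}
\MV(A,A_2,\ldots,A_n)=\int_{S^{n-1}}h_A\,d\mu
\end{equation}
for all non-empty compact convex $A\subset\R^n$. The sets are allowed to have empty interior.

Fix $x\in X$ and a chart identifying $T_x^*X$ with $\R^n$. The segment $I_k=[-d\alpha_k,d\alpha_k]\subset T_x^*X$ depends only on $F_k$, is defined for almost all $F_k$, and has support function $|d\alpha_k(\xi)|$. By (\ref{linear}), Tonelli's theorem and Proposition \ref{segments}, integration over $F_k$ replaces $I_k$ by $\cE_k(x)$ in any mixed volume whose other arguments are fixed. Integrating over $F_1,\ldots,F_n$ in turn, we obtain
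$$\EE\,\MV(I_1,\ldots,I_n)=\MV(\cE_1(x),\ldots,\cE_n(x)).$$
The parallelotope $\sum\lambda_kI_k$ has volume $2^n\lambda_1\cdots\lambda_n\,|\det(d\alpha_1,\ldots,d\alpha_n)|$. So the last equality reads
\begin{equation}\label{density}
\EE\,|d\alpha_1\wedge\ldots\wedge d\alpha_n|=\frac{n!}{2^n}\,\MV(\cE_1(x),\ldots,\cE_n(x))\,dx.
\end{equation}

The density $|d\alpha_1\wedge\ldots\wedge d\alpha_n|$ is non-negative and continuous in $(F,x)$ on the open set $\{(F,x)\mid x\in X_F\}$. Extend it by zero and interchange the two integrations in Proposition \ref{count}. By (\ref{density}) and (\ref{mixed}),
$${\mathfrak M}_X(V_1,\ldots,V_n)=\frac1{\pi^n}\int_X\EE\,|d\alpha_1\wedge\ldots\wedge d\alpha_n|
=\frac{n!}{(2\pi)^n}\,\MV^F(\cE_1,\ldots,\cE_n).$$
This proves the theorem.\hfill$\square$

\end{document}
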